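\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ff}[2]{{#1}^{\underline{#2}}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Semi-magic squares and the weak Lefschetz property]{Semi-magic squares and the weak Lefschetz property of almost complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a semi-magic square to an Artinian monomial ideal with four generators in three variables. In characteristic zero, we decide the weak Lefschetz property whenever the inner puncture of the associated triangular region is large: the property fails exactly if the line sum of the square and the side length of the puncture are odd and two rows or two columns of the square agree. As a consequence, the conjecture of Migliore, Mir\'o-Roig, and Nagel on level algebras holds for every triple of exponents once the parameter $t$ exceeds an explicit polynomial bound. We also prove it for all $t$ for a positive proportion of the triples.
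\end{abstract}

\maketitle

\section{Introduction}

A standard graded Artinian algebra over a field $K$ has the \emph{weak Lefschetz property} if multiplication by some linear form has maximal rank in each degree. In characteristic zero, every monomial complete intersection has this property \cite{St}. After adding one generator, the question is open already in three variables, that is, for the quotients of $R = K[x,y,z]$ by the ideals
\[
  I = (x^a, y^b, z^c, x^\alpha y^\beta z^\gamma).
\]

These ideals were studied by Brenner and Kaid \cite{BK} and by Migliore, Mir\'o-Roig, and Nagel \cite{MMN}. Cook and Nagel \cite[Theorem 4.10]{CN} reduced the problem to the signed enumeration of the lozenge tilings of a hexagon with a triangular puncture. They settled it if the side length $M$ of the puncture is even, and for odd $M$ if the region is degenerate, mirror symmetric, or has an axes-central puncture. If $R/I$ is level, then $(a,b,c) = (\alpha+t, \beta+t, \gamma+t)$, and a complete answer was conjectured in \cite{MMN} (see Conjecture~\ref{conj:level}). The most recent progress is due to Booth and Vraciu. Let $\alpha < \beta < \gamma$. In \cite{BV1} they treat $M = 1$ for $\gamma \geq 2(\alpha+\beta) - 9$. In \cite{BV2} they show that the property fails for only finitely many $t$ if $\alpha + \beta \leq \gamma \leq 2\beta - \alpha$, and that it holds for all $t$ if $\alpha = 1$ and $\gamma - \beta \leq 4$.

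In Section~\ref{sec:squares}, we encode $I$ by the number $M$ and a $3 \times 3$ matrix whose rows and columns all have sum $J = \alpha+\beta+\gamma$. We show that the weak Lefschetz property is invariant under the $72$ symmetries of this matrix (see Corollary~\ref{cor:sym}). In Section~\ref{sec:eigen}, we prove that its failure forces an explicit tridiagonal matrix to have an integer eigenvalue, and we determine when this can happen for large $M$. Our results on arbitrary monomial almost complete intersections are collected in Theorem~\ref{thm:main}. It decides the weak Lefschetz property for all $M \geq J^{7/2}/150$ if the least entry of the matrix is not one, and for all sufficiently large $M$ if it is. We then turn to level algebras (see Theorem~\ref{thm:level}). With $s = J/3$, we establish the conjecture for \emph{every} triple $(\alpha,\beta,\gamma)$ if $t \geq s + \frac13 s^{7/2}$. We also establish it for \emph{every} $t$ if $\alpha = 1$, or if the triple lies in an explicit cone with non-empty interior. This contains both results of \cite{BV2}. We do not prove the full conjecture; Remark~\ref{rem:open} describes what is left.

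\section{Semi-magic squares}\label{sec:squares}

Throughout, $K$ has characteristic zero. We write $\ff{i}{m} = i(i-1)\cdots(i-m+1)$, and we set $1/m! = 0$ for negative integers $m$. The space of polynomials in one variable over $\QQ$ of degree less than $m$ is denoted by $\cP_m$.

\subsection{The square of an ideal}

Let $I = (x^a, y^b, z^c, x^\alpha y^\beta z^\gamma)$, where $0 < \alpha < a$, $0 < \beta < b$, and $0 < \gamma < c$. Set
\[
  J = \alpha+\beta+\gamma, \qquad d = \tfrac13(a+b+c+J), \qquad M = d - J,
\]
and
\begin{equation}\label{eq:square}
  \Sigma = \begin{pmatrix} \alpha & \beta & \gamma \\ \alpha' & \beta' & \gamma' \\ A & B & C \end{pmatrix}
  := \begin{pmatrix} \alpha & \beta & \gamma \\ a-\alpha-M & b-\beta-M & c-\gamma-M \\ d-a & d-b & d-c \end{pmatrix}.
\end{equation}
Each row and each column of $\Sigma$ has sum $J$. In particular,
\begin{equation}\label{eq:sum}
  \alpha+\beta+\alpha'+\beta' = J + C.
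\end{equation}
Conditions (i)--(iv) in \cite[Theorem 4.10]{CN} say precisely that $M$ and the entries of $\Sigma$ are non-negative integers. Thus we may recall the following result.

\begin{proposition}[{\cite[Proposition 4.7 and Theorem 4.10(a)]{CN}}]\label{pro:CN}
If $M$ or an entry of $\Sigma$ is not a non-negative integer, then $R/I$ has the weak Lefschetz property. Otherwise, $R/I$ has this property if and only if $[R/(I, x+y+z)]_{d-1} = 0$.
\end{proposition}

By a \emph{square} we mean any $3 \times 3$ matrix $\Sigma$ of non-negative integers whose rows and columns have a common sum $J$. We name its entries as in \eqref{eq:square}. Given an integer $M \geq 0$, set $d = J+M$ and $(a,b,c) = (d-A, d-B, d-C)$. Let $S = \QQ[x,y]$, and consider the map
\begin{gather*}
  \Phi \colon [S]_{A-1} \oplus [S]_{B-1} \oplus [S]_{C-1} \oplus [S]_{M-1} \longrightarrow [S]_{d-1}, \\
  (F_1, F_2, F_3, F_4) \mapsto F_1 x^a + F_2 y^b + F_3 (x+y)^c + F_4 x^\alpha y^\beta (x+y)^\gamma,
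\end{gather*}
between spaces of dimension $d$. We call $(\Sigma, M)$ \emph{singular} if $\Phi$ is not bijective. In the second case of Proposition~\ref{pro:CN}, $R/I$ fails to have the weak Lefschetz property if and only if $(\Sigma, M)$ is singular.

\subsection{A bilinear form}

For $i \in \ZZ$, set
\[
  W(i) = \frac{\ff{i}{M}}{(\alpha+i)!\,(\beta'+i)!\,(\beta+M-1-i)!\,(\alpha'+M-1-i)!}.
\]
This function vanishes for $0 \leq i < M$. Its remaining values are given, for $j \geq 0$, by
\begin{equation}\label{eq:Wpm}
\begin{aligned}
  W_+(j) &:= W(M+j) = \frac{(M+j)!/j!}{(\alpha+M+j)!\,(\beta'+M+j)!\,(\beta-1-j)!\,(\alpha'-1-j)!}, \\
  W_-(j) &:= (-1)^M W(-1-j) = \frac{(M+j)!/j!}{(\beta+M+j)!\,(\alpha'+M+j)!\,(\alpha-1-j)!\,(\beta'-1-j)!}.
\end{aligned}
\end{equation}
Thus the support of $W$ has $\min\{\alpha,\beta'\} + \min\{\beta,\alpha'\}$ elements. This number is at least $C$, because $\alpha+\beta$, $\alpha+\alpha'$, $\beta'+\beta$, and $\beta'+\alpha'$ exceed $C$ by $\gamma'$, $B$, $A$, and $\gamma$, respectively.

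\begin{proposition}\label{pro:form}
The pair $(\Sigma, M)$ is singular if and only if the symmetric bilinear form
\[
  Q(P, P') = \sum_{i \in \ZZ} W(i) P(i) P'(i)
\]
on $\cP_C$ is degenerate.
\end{proposition}

\begin{proof}
For integers $e \geq 0$, $0 \leq r < m$, and $i$, one has
\[
  \binom{e}{i-r} = e! \, \frac{\ff{i}{r} \, \ff{(e+m-1-i)}{m-1-r}}{i!\,(e+m-1-i)!}.
\]
The $m$ sequences on the left are linearly independent. Hence they span the space of sequences $P(i)/(i!\,(e+m-1-i)!)$ with $P \in \cP_m$. We use this fact twice.

The monomials of degree $d-1$ outside $(x^a, y^b)$ are those in which $x$ has exponent $B+r$ with $0 \leq r < C+M$. So $\Phi$ is bijective if and only if the corresponding $C+M$ coefficients of $(x+y)^\gamma G$ are independent linear functions of $(F_3, F_4)$, where
\[
  G = F_3 (x+y)^{c-\gamma} + F_4 x^\alpha y^\beta = \sum_i G_i \, x^{\alpha+i} y^{\beta+M-1-i}.
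\]
Since $\alpha + \gamma - B = \beta'$, these coefficients are $\sum_i G_i \binom{\gamma}{\beta'+i-r}$. As $\gamma + C - \beta' = \alpha'$, their linear combinations are the functions
\[
  \sum_i \frac{G_i \, \widetilde{P}(i)}{(\beta'+i)!\,(\alpha'+M-1-i)!}, \qquad \widetilde{P} \in \cP_{C+M}.
\]
The summand $F_4 x^\alpha y^\beta$ contributes to $(G_i)$ an arbitrary sequence supported on $0 \leq i < M$. Hence such a function vanishes on all pairs $(0, F_4)$ if and only if $\widetilde{P} = \ff{i}{M} P$ with $P \in \cP_C$. The summand $F_3 (x+y)^{c-\gamma}$ contributes an arbitrary sequence of the form $P'(i)/((\alpha+i)!\,(\beta+M-1-i)!)$ with $P' \in \cP_C$. On it, the function takes the value $Q(P,P')$.
\end{proof}

The passage to $G$ is also the starting point of \cite{BV1}. Weights of Hahn type, such as $W$, are familiar from the study of tilings of hexagons (see \cite{Jo, Ro}).

\subsection{Symmetries}

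\begin{corollary}\label{cor:sym}
Let $\Sigma$ be a square with line sum $J$, and let $M \geq 0$.
\begin{enumerate}
  \item[(i)] Permuting the rows or the columns of $\Sigma$, or transposing $\Sigma$, does not affect whether $(\Sigma, M)$ is singular.
  \item[(ii)] If $M$ is even or $\Sigma$ has a zero entry, then $(\Sigma,M)$ is not singular.
  \item[(iii)] If $J$ and $M$ are odd and $\Sigma$ has two equal rows or two equal columns, then $(\Sigma,M)$ is singular.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Identify $S$ with $\QQ[x,y,z]/(x+y+z)$. Then permuting the columns amounts to permuting the variables. Transposing fixes $\alpha$, $\beta'$, and $C$, and it exchanges $\beta$ and $\alpha'$. So it does not change $Q$. These operations generate the row permutations.

(ii) If $M$ is even, then $W \geq 0$, and its support has at least $C$ elements. Hence $Q$ is positive definite. If $\Sigma$ has a zero entry, then we may assume $C = 0$ by (i).

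(iii) By (i), we may assume that the first two columns agree. Then $C = J - 2A$ is odd, and $W(M-1-i) = -W(i)$. The polynomials in $\cP_C$ that are invariant under $i \mapsto M-1-i$ form a totally isotropic subspace of dimension $(C+1)/2$. Hence $Q$ is degenerate.
\end{proof}

For $M = 1$, part (i) reflects Regge's symmetries of Clebsch--Gordan coefficients \cite{Re} (see Remark~\ref{rem:open}). For a weighted count of tilings, Rosengren \cite{Ro} found the symmetry that exchanges the first two rows. Part (ii) is known (see \cite[Theorem 4.10(b)(2)]{CN}).

\section{Integer eigenvalues}\label{sec:eigen}

In this section $M$ is odd, and $n := C \geq 1$ is the least entry of $\Sigma$. For $j \in \ZZ$, consider the triples
\[
  u(j) = (j,\; j+\alpha-n,\; j+\beta'-n) \quad \text{and} \quad v(j) = (n-1-j,\; \beta-1-j,\; \alpha'-1-j).
\]
For $0 \leq j < n$, their six entries are non-negative, and by \eqref{eq:sum} they add up to $J-3$. Let $X_j$ and $Y_j$ be the products of the entries of $u(j)$ and $v(j)$, respectively. Set
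\[
  \Pi = (M+1)(d-1), \qquad \delta_j = \Pi j + X_j - Y_j, \qquad \omega_j = X_{j+1} Y_j.
\]
Let $\cJ$ be the tridiagonal $n \times n$ matrix with diagonal $\delta_0, \ldots, \delta_{n-1}$, superdiagonal $X_1, \ldots, X_{n-1}$, and subdiagonal $-Y_0, \ldots, -Y_{n-2}$. Observe that only its diagonal depends on $M$.

\subsection{A difference operator}

The operator in the next proof is a Heun operator of Hahn type in the sense of Vinet and Zhedanov \cite{VZ}, who showed that such operators are tridiagonal in Pochhammer bases. The idea of studying a truncated form by means of a compatible difference operator comes from time and band limiting (see \cite{GVZ}). Similar tridiagonal matrices occur in \cite{CPV}.

\begin{proposition}\label{pro:eigen}
If $(\Sigma, M)$ is singular, then $\cJ$ has an integer eigenvalue.
\end{proposition}

\begin{proof}
We proceed in three steps.

First, the kernel of $Q$ is one-dimensional. Indeed, $(2i-M+1)W(i)$ is positive on the support of $W$, which has at least $n$ elements. Thus $Q(P, (2i-M+1)P) > 0$ for each non-zero $P \in \cP_{n-1}$. So the kernel meets the hyperplane $\cP_{n-1}$ of $\cP_n$ trivially.

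Second, set $F(i) = (\beta+M-1-i)(\alpha'+M-1-i)$ and $G(i) = (\alpha+i)(\beta'+i)$, and define
\begin{multline*}
  (\cH P)(i) = (i+1)F(i)\,\big(P(i+1)-P(i)\big) \\ + (i-M)G(i)\,\big(P(i-1)-P(i)\big) + (n-1)(d-1)\, i\, P(i).
\end{multline*}
For all $i \in \ZZ$ one has $W(i)\,(i+1)F(i) = W(i+1)\,(i+1-M)G(i+1)$. Summation by parts now gives $\sum_i W \cdot (\cH P) \cdot P' = \sum_i W \cdot P \cdot (\cH P')$ for all polynomials $P$ and $P'$.

Third, we show that $\cH$ preserves $\cP_n$, and we compute its matrix. For $0 \leq j < n$, put $l = n-1-j$ and
\[
  \phi_j(i) = \ff{(i-M)}{j} \, \ff{(i+l)}{l}.
\]
Evaluating at $i = M, \ldots, M+n-1$ shows that these polynomials form a basis of $\cP_n$. Put $N = M+n-1$, $\xi = i-M-j+1$, and $\eta = i+l$, so that $\eta + 1 = \xi + N$. Then
\[
  (i+1)\left(\frac{\phi_j(i+1)}{\phi_j(i)} - 1\right) = n-1+\frac{jN}{\xi}, \qquad
  (i-M)\left(\frac{\phi_j(i-1)}{\phi_j(i)} - 1\right) = 1-n+\frac{lN}{\eta}.
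\]
Moreover, $F = (\beta-j-\xi)(\alpha'-j-\xi)$ and $G = (\alpha-l+\eta)(\beta'-l+\eta)$. With
\[
  \rho_j = j(\beta-j)(\alpha'-j) \quad \text{and} \quad \sigma_j = l(\alpha-l)(\beta'-l),
\]
we obtain
\begin{multline*}
  \frac{\cH \phi_j}{\phi_j} = \frac{\rho_j N}{\xi} + \frac{\sigma_j N}{\eta}
  + \Big[ (n-1)\big(F-G+(d-1)i\big) \\ + jN(\xi+2j-\beta-\alpha') + lN(\eta-2l+\alpha+\beta') \Big].
\end{multline*}
By \eqref{eq:sum}, the polynomial $F-G$ is linear in $i$ with slope $-(J+n+2M-2) = -(d-1+N)$. Hence the bracket does not depend on $i$. Setting $i = 0$ and using $j^2 - l^2 = (n-1)(2j-n+1)$, we see that it equals $-N(d-n+1)j$ plus an integer that does not depend on $j$. Furthermore,
\[
  \frac{N}{\xi} = \frac{\phi_{j-1}}{\phi_j} - 1 \ \text{ if } j > 0, \qquad
  \frac{N}{\eta} = 1 - \frac{\phi_{j+1}}{\phi_j} \ \text{ if } j < n-1,
\]
and $\rho_0 = \sigma_{n-1} = 0$. Expanding shows that $\rho_j - \sigma_j - (X_j - Y_j)$ is linear in $j$ with slope $-(n-2)(J-n)$, whereas $N(d-n+1) = \Pi + (n-2)(J-n)$. Altogether, there is an integer $\kappa$ such that
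\[
  (\kappa - \cH)\phi_j = -\rho_j \phi_{j-1} + \delta_j \phi_j + \sigma_j \phi_{j+1} \qquad (0 \leq j < n).
\]
Since $\rho_{j+1}\sigma_j = \omega_j$, the operator $\kappa - \cH$ on $\cP_n$ has the same characteristic polynomial as $\cJ$.

By the second step, $\cH$ preserves the kernel of $Q$, which is a line defined over $\QQ$. So $\cJ$ has a rational eigenvalue. It is an integer because $\cJ$ has integer entries.
\end{proof}

\begin{example}
The algebra $R/(x^{12}, y^{16}, z^{23}, x^3 y^7 z^{14})$ is known to fail the weak Lefschetz property \cite{MMN}. Here $M = 1$, $n = 2$, and $\cJ = \left(\begin{smallmatrix} -42 & 14 \\ -42 & 62 \end{smallmatrix}\right)$. The eigenvalues are $-36$ and $56$.
\end{example}

\subsection{Large punctures}

If $M$ is large, then each eigenvalue of $\cJ$ is very close to a diagonal entry. We exploit this repeatedly, in the spirit of Runge's method for Diophantine equations \cite{Ru}.

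\begin{proposition}\label{pro:runge}
Assume $n \geq 2$ and $M \geq J^{7/2}/150$. If $\cJ$ has an integer eigenvalue, then $J$ is odd and $\Sigma$ has two equal rows or two equal columns.
\end{proposition}

\begin{proof}
Set $\Omega = (J/6)^6$. For $0 \leq j \leq n-2$, the number $\omega_j$ is a product of six positive integers with sum $J$. Moreover, $X_j \leq X_{j+1}$ and $Y_j \geq Y_{j+1}$. Thus
\[
  0 < \omega_j \leq \Omega \quad \text{and} \quad \delta_{j+1} - \delta_j \geq \Pi \qquad (0 \leq j \leq n-2).
\]
Also, $\omega_{-1} = \omega_{n-1} = 0$. The assumption gives $\Pi > M^2 \geq J^7/22500 > 2J\Omega$.

Let $q$ be an integer eigenvalue, and let $\delta_m$ be a diagonal entry closest to $q$. Then $\delta_j - q \geq \Pi/2$ if $m < j < n$, and $q - \delta_j \geq \Pi/2$ if $0 \leq j < m$. Define $U_n = V_{-1} = 0$ and, recursively,
\[
  U_j = \frac{\omega_{j-1}}{\delta_j - q + U_{j+1}} \quad (m < j < n), \qquad
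  V_j = \frac{\omega_j}{q - \delta_j + V_{j-1}} \quad (0 \leq j < m).
\]
Apart from $U_n$ and $V_{-1}$, these numbers are positive. All of them are less than $1/J$. Perform Gaussian elimination on $\cJ - q$, working from both ends towards row $m$. Up to sign, the pivots outside row $m$ are the above denominators, so they are not zero. Hence the last pivot vanishes, that is,
\[
  q - \delta_m = U_{m+1} - V_{m-1}.
\]
The left-hand side is an integer. It follows that $q = \delta_m$ and $U_{m+1} = V_{m-1}$. As $n \geq 2$, this forces $1 \leq m \leq n-2$.

Write $u = u(m)$ and $v = v(m)$, and denote the sums of their entries by $|u|$ and $|v|$. Set $g_+ = \delta_{m+1} - \delta_m$ and $g_- = \delta_m - \delta_{m-1}$. Then $g_+ - g_- = 2(|u| - |v|)$, which is at most $2J-6$ in absolute value. The equation $U_{m+1} = V_{m-1}$ reads
\begin{equation}\label{eq:step}
  \omega_m (g_- + V_{m-2}) = \omega_{m-1} (g_+ + U_{m+2}).
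\end{equation}
It implies $|\omega_m - \omega_{m-1}| \, g_- \leq (2J-6)\Omega + \Omega/J < \Pi \leq g_-$. Therefore $\omega_m = \omega_{m-1}$. Now \eqref{eq:step} becomes $g_+ - g_- = V_{m-2} - U_{m+2}$, and again both sides must vanish. Thus
\[
  |u| = |v| \quad \text{and} \quad U_{m+2} = V_{m-2}.
\]

We claim that $\omega_{m+1} = \omega_{m-2}$. If $U_{m+2} = V_{m-2} = 0$, then $m+1 = n-1$ and $m-2 = -1$, so both numbers are zero. Otherwise $2 \leq m \leq n-3$. The second difference of the cubic polynomial $j \mapsto \delta_j$ vanishes at $m$. Hence $\delta_{m+2} - \delta_m$ and $\delta_m - \delta_{m-2}$ have a common value $g \geq 2\Pi$. We get $\omega_{m+1}(g + V_{m-3}) = \omega_{m-2}(g + U_{m+3})$, and so $|\omega_{m+1} - \omega_{m-2}| \, g \leq \Omega/J < g$. This proves the claim.

Finally, consider the polynomial
\[
  f(w) = \prod_{p=1}^3 \left(u_p + \tfrac12 + w\right)\left(v_p + \tfrac12 - w\right).
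\]
It satisfies $f(r + \frac12) = \omega_{m+r}$ for all $r \in \ZZ$. Since $|u| = |v|$, its odd part has degree at most three. We have shown that the odd part vanishes at $\pm\frac12$ and $\pm\frac32$. Hence $f$ is even. Comparing its positive and negative roots, we see that $u$ and $v$ agree up to order. The first entry of each triple is its least one. Thus $m = n-1-m$, and comparing the other entries gives $\{\alpha, \beta'\} = \{\beta, \alpha'\}$. This means that the first two rows or the first two columns of $\Sigma$ are equal. Moreover, $J = 2|u| + 3$ is odd.
\end{proof}

If $n = 1$, then Proposition~\ref{pro:eigen} carries no information, and we argue directly.

\begin{proposition}\label{pro:one}
Assume $n = 1$. If $(\Sigma, M)$ is singular for infinitely many odd $M$, then $J$ is odd and $\Sigma$ has two equal rows or two equal columns.
\end{proposition}

\begin{proof}
By Proposition~\ref{pro:form}, the pair is singular if and only if $\sum_j W_+(j) = \sum_j W_-(j)$. The number of non-zero terms does not depend on $M$. As $M \to \infty$, Equations \eqref{eq:Wpm} show that the terms with $j = 0$ dominate, and that
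\[
  M! \sum_j W_+(j) \sim \frac{M^{-\alpha-\beta'}}{(\beta-1)!\,(\alpha'-1)!}, \qquad
  M! \sum_j W_-(j) \sim \frac{M^{-\beta-\alpha'}}{(\alpha-1)!\,(\beta'-1)!}.
\]
Hence $\alpha + \beta' = \beta + \alpha'$ and $(\alpha-1)!\,(\beta'-1)! = (\beta-1)!\,(\alpha'-1)!$. Since the factorial is strictly log-convex, we get $\{\alpha,\beta'\} = \{\beta,\alpha'\}$. By \eqref{eq:sum}, $J$ is odd.
\end{proof}

\section{Monomial almost complete intersections}\label{sec:aci}

\subsection{The weak Lefschetz property}

We are ready for the main result. By Proposition~\ref{pro:CN}, its standing assumption only excludes algebras that have the weak Lefschetz property.

\begin{theorem}\label{thm:main}
Let $I = (x^a, y^b, z^c, x^\alpha y^\beta z^\gamma)$, $J$, $M$, and $\Sigma$ be as in \eqref{eq:square}, where $K$ has characteristic zero. Assume that $M$ and the entries of $\Sigma$ are non-negative integers, and let $n$ be the least entry of $\Sigma$. Then:
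\begin{itemize}
  \item[(a)] Whether $R/I$ has the weak Lefschetz property depends only on $M$ and on $\Sigma$ up to row permutations, column permutations, and transposition.
  \item[(b)] If $J$ and $M$ are odd and $\Sigma$ has two equal rows or two equal columns, then $R/I$ fails to have the weak Lefschetz property.
  \item[(c)] If the hypothesis of \textup{(b)} is not satisfied, then $R/I$ has the weak Lefschetz property in each of the following cases:
  \begin{itemize}
    \item[(I)] $M$ is even or $n = 0$.
    \item[(II)] $n \geq 2$ and $M \geq J^{7/2}/150$.
    \item[(III)] $n = 1$ and $M$ is sufficiently large in terms of $J$.
  \end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
Assertions (a), (b), and (c)(I) follow from Proposition~\ref{pro:CN} and Corollary~\ref{cor:sym}. For the others, we may assume that $M$ is odd and, by Corollary~\ref{cor:sym}(i), that $C = n$. Then (II) follows from Propositions~\ref{pro:eigen} and~\ref{pro:runge}. Since there are only finitely many squares with line sum $J$, (III) follows from Proposition~\ref{pro:one}.
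\end{proof}

\begin{example}
(i) The failures (IV') and (V') in \cite[Theorem 4.10]{CN} are the cases of (b) in which the first two rows, respectively the first two columns, agree. Further families arise if the third row equals another one. For instance, the square of
\[
  I = (x^{M+7}, y^{M+6}, z^{M+5}, x^2 y^3 z^4)
\]
has rows $(2,3,4)$, $(5,3,1)$, and $(2,3,4)$. Hence $R/I$ has the weak Lefschetz property if and only if $M$ is even.

(ii) Some lower bound on $M$ is needed in (c). Let $M = C = 1$, and write $W(i) = i\,w(i)$, where $w(i)$ is the reciprocal of the product of the four factorials. With $F$ and $G$ as in the proof of Proposition~\ref{pro:eigen}, we have $w(i)F(i) = w(i+1)G(i+1)$, and so $\sum_i w \cdot (F - G) = 0$. Since $F - G = \beta\alpha' - \alpha\beta' - (J+1)i$, the pair $(\Sigma, 1)$ is singular if and only if $\alpha\beta' = \beta\alpha'$. Thus the quotient by
\[
  (x^{r+2},\, y^{r^2+r+1},\, z^{r^2+2r},\, x y^r z^{r^2+r-1})
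\]
fails to have the weak Lefschetz property for each $r \geq 2$, although its square has no equal rows or columns.
\end{example}

\subsection{Level algebras}

We recall the conjecture of Migliore, Mir\'o-Roig, and Nagel in the form given in \cite[Conjecture 4.13]{CN}.

\begin{conjecture}[{\cite[Conjecture 6.8]{MMN}}]\label{conj:level}
Let $I = (x^{\alpha+t}, y^{\beta+t}, z^{\gamma+t}, x^\alpha y^\beta z^\gamma)$, where $0 < \alpha \leq \beta \leq \gamma \leq 2(\alpha+\beta)$, the number $s = \frac13(\alpha+\beta+\gamma)$ is an integer, and $t \geq s$. Then $R/I$ fails to have the weak Lefschetz property exactly in the following cases:
\begin{enumerate}
  \item[(1)] $t$ is even, $s$ is odd, and $\alpha = \beta$ or $\beta = \gamma$;
  \item[(2)] $(\alpha,\beta,\gamma,t)$ is $(2,9,13,9)$ or $(3,7,14,9)$.
\end{enumerate}
\end{conjecture}

For these ideals, $J = 3s$, $M = t-s$, and
\[
  \Sigma = \begin{pmatrix} \alpha & \beta & \gamma \\ s & s & s \\ 2s-\alpha & 2s-\beta & 2s-\gamma \end{pmatrix}.
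\]
Hence (1) is precisely the hypothesis of Theorem~\ref{thm:main}(b). The least entry of $\Sigma$ is $n = \min\{\alpha, 2s-\gamma\}$. Set
\[
  k = \min\{\beta-\alpha, \gamma-\beta\}.
\]
Exchanging the first and third rows and reversing the order of the columns replaces $(\alpha,\beta,\gamma)$ by $(2s-\gamma, 2s-\beta, 2s-\alpha)$. This preserves $s$, $n$, and $k$, and it interchanges the two cases in (2). By Corollary~\ref{cor:sym}(i), we may therefore assume $\beta \leq s$. Then $C = n$, $k = \beta - \alpha$, and $\alpha + \beta = s+n$. In this situation we compare the two parts of $W$.

\begin{lemma}\label{lem:compare}
Assume $\alpha' = \beta' = s$ and $\alpha \leq \beta \leq s$, and set $k = \beta-\alpha$. Then, for all integers $j$ and $m$ with $0 \leq j < \alpha$ and $0 \leq m \leq k/2$,
\[
  \frac{W_+(j+m)}{W_-(j)} \geq \left(1 + \frac{M+2j+m+1}{s}\right)^{k-2m}.
\]
\end{lemma}

\begin{proof}
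Put $L = M+2j+m+1$ and $Z = s-j-m > 0$. By \eqref{eq:Wpm}, the quotient equals
\[
  \prod_{r=j+1}^{j+m} \frac{(M+r)(s-r)}{r\,(s+M+r)} \; \cdot \prod_{p=\alpha-j}^{\beta-1-j-m} \left(1 + \frac{L}{p}\right).
\]
The second product has $k-m$ factors, and each is at least $1 + L/Z$. Since $\frac{M+r}{s+M+r} \geq \frac{r}{s+r}$, the reciprocal of the first product is at most
\[
  \prod_{r=j+1}^{j+m} \frac{s+r}{s-r} = \prod_{r=j+1}^{j+m} \frac{s+(2j+m+1-r)}{s-r} \leq \left(1 + \frac{L}{Z}\right)^m .
\]
Here we reversed the order of the numerators. As $Z \leq s$, the claim follows.
\end{proof}

\begin{theorem}\label{thm:level}
Conjecture~\ref{conj:level} is true if one of the following conditions is satisfied:
\begin{enumerate}
  \item[(i)] $t \geq s + \frac13 s^{7/2}$.
  \item[(ii)] $n \leq 1$, that is, $\alpha = 1$ or $\gamma \geq 2(\alpha+\beta) - 3$.
  \item[(iii)] $k \geq 10\sqrt{ns}$.
  \item[(iv)] $k \leq 1$.
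\end{enumerate}
\end{theorem}

\begin{proof}
The quadruples in (2) have $(s,n,k,t) = (8,2,4,9)$, so they satisfy none of these conditions. By Theorem~\ref{thm:main}(b) and (c)(I), we may assume that (1) does not hold, that $M$ is odd, and that $n \geq 1$. We may also assume $\beta \leq s$. We have to show that $(\Sigma, M)$ is not singular.

(ii) Here $n = 1$. If $k = 0$, then $s = 2\alpha - 1$ is odd and (1) holds. Thus $k > 0$, and Lemma~\ref{lem:compare} with $m = 0$ gives $W_+(j) > W_-(j)$ for $0 \leq j < \alpha$. Hence $Q(1,1) > 0$.

(i) By (ii), we may assume $n \geq 2$. Since $3^{7/2} < 50$, we have $M \geq \frac13 s^{7/2} \geq J^{7/2}/150$. So Theorem~\ref{thm:main}(c)(II) applies.

(iii) We show that $Q$ is positive definite. Since $k \leq s$, the assumption gives $k \geq 100n$. Set
\[
  h = \left\lceil \frac{k}{8n} \right\rceil, \qquad H = nh, \qquad \varepsilon = \frac{k}{2} - 2H, \qquad \lambda = \frac{\varepsilon H}{s+H}.
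\]
Then $k/8 \leq H \leq k/8 + n$. Hence $\varepsilon \geq 0.23\,k$ and $\lambda \geq 0.23\,k^2/(9s) \geq 2.5\,n$.

Let $P \in \cP_n$ and $0 \leq j < \alpha$, and put $\zeta = M+2j+1$. Interpolate $P$ at the $n$ points $M+j+rh$ with $n \leq r < 2n$. Their distances from $-1-j$ are $\zeta + rh \leq rh\,(1 + \zeta/H)$. So Lagrange's formula gives
\[
  |P(-1-j)| \leq \left(1 + \frac{\zeta}{H}\right)^{n-1} \sum_{r=n}^{2n-1} \Lambda_r \, |P(M+j+rh)|,
\]
where
\[
  \Lambda_r = \prod_{\substack{n \leq r' < 2n \\ r' \neq r}} \frac{r'}{|r-r'|} \leq \binom{2n-1}{n} \binom{n-1}{r-n}.
\]
In particular, $\sum_r \Lambda_r \leq 8^{n-1}$. Since $H \leq rh \leq 2H \leq k/2$, Lemma~\ref{lem:compare} yields
\[
  \sqrt{\frac{W_+(j+rh)}{W_-(j)}} \geq \left(1 + \frac{H}{s}\right)^{\varepsilon} \left(1 + \frac{\zeta}{s+H}\right)^{\varepsilon} \geq \exp(\lambda) \left(1 + \frac{\zeta}{H}\right)^{\lambda}.
\]
The last estimate uses $\log(1 + H/s) \geq H/(s+H)$ and Bernoulli's inequality. Combining these bounds, we get
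\[
  \sqrt{W_-(j)} \, |P(-1-j)| \leq \exp(-\lambda) \sum_{r=n}^{2n-1} \Lambda_r \sqrt{W_+(j+rh)} \, |P(M+j+rh)|.
\]
The triangle inequality for the Euclidean norm of sequences indexed by $j$ now gives
\[
  \sum_{j \geq 0} W_-(j) P(-1-j)^2 \leq \theta^2 \sum_{j \geq 0} W_+(j) P(M+j)^2,
\]
where $\theta = 8^{n-1} \exp(-2.5\,n) < 1$. The function $W_+$ is positive at $\beta \geq n$ points. Hence $Q(P,P) > 0$ if $P \neq 0$.

(iv) If $k = 0$, then $s$ is even because (1) does not hold. So $\alpha = \beta$ and $\gamma$ is even, and $R/I$ has the weak Lefschetz property by \cite[Theorem 4.10(b)(2)(V)]{CN}. If $k = 1$, then two columns of $\Sigma$ differ by $(1,0,-1)$. Transposing and permuting, we obtain a square with positive entries whose first two rows differ by $(1,-1,0)$. Its first row is $\frac12(B+C+1, A+C-1, A+B)$, where $(A,B,C)$ is its third row. Thus the corresponding ideal has an axes-central puncture as in \cite[Remark 4.9(ii)]{CN}, and $A$, $B$, $C$ are not all odd. Such an ideal has the weak Lefschetz property by \cite[Theorem 4.10(b)(2)(IV)]{CN}, which rests on \cite{CEKZ}. We conclude by Theorem~\ref{thm:main}(a).
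\end{proof}

By (i), each triple $(\alpha,\beta,\gamma)$ leaves only an explicit finite range of values of $t$ to check. Condition (iii) is homogeneous, and it holds near the ray through $(0,1,2)$. Hence it settles the conjecture, for all $t$, for a positive proportion of the admissible triples ordered by $s$.

\begin{remark}\label{rem:open}
We have not proved Conjecture~\ref{conj:level} in the range where $t - s$ is odd and
\[
  n \geq 2, \qquad 2 \leq k < 10\sqrt{ns}, \qquad t < s + \tfrac13 s^{7/2}.
\]
This range includes a problem of a classical type. Let $M = 1$. In degree $d-1$, the inverse system of $(x^a, y^b, z^c, x+y+z)$ is spanned by $(y-z)^A (z-x)^B (x-y)^C$. So $(\Sigma, 1)$ is singular if and only if $x^\alpha y^\beta z^\gamma$ has coefficient zero in this form. Up to a non-zero factor, this coefficient is the Clebsch--Gordan coefficient with Regge symbol $\Sigma$. A classification for all monomial almost complete intersections would therefore determine all zeros of Clebsch--Gordan coefficients (see \cite{RVSR} for this problem). In the level case, exchange the last two rows of $\Sigma$. Then the case $t = s+1$ of Conjecture~\ref{conj:level} becomes a description of the vanishing coefficients of $\big((x-y)(y-z)(z-x)\big)^s$.
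\end{remark}

\end{document}
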